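\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{mathtools,amssymb,enumitem}
\setlist[enumerate,1]{label=\upshape(\roman*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\lt}{\mathfrak t}
\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{Orbit spaces of complete toric $\Spin(7)$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study complete $\Spin(7)$-manifolds on which a four-torus acts in a multi-Hamiltonian way. The multi-moment map is known to be a local homeomorphism from the orbit space to $\bR^4$. We prove that it is a global homeomorphism whenever one tangent cone at infinity is a metric cone, and also under bounds on the curvature or on the Killing vectors. With no assumption at infinity, we show that the orbit space has finite fundamental group and the rational homology of $\bR^4$.
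\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gibbons and Hawking~\cite{GH} described hyperk\"ahler four-manifolds with a tri-Hamiltonian circle action by a harmonic function on a domain in $\bR^3$. Two decades later, Bielawski~\cite{Bi} showed that for complete metrics of finite topological type the description is global: the moment map identifies the orbit space with all of $\bR^3$. Swann~\cite{Sw} removed the finiteness assumption. These results, which lead to a classification, depend on the quotient metric being conformally flat, so that work of Schoen and Yau~\cite{SY} applies.

The counterpart of the ansatz for exceptional holonomy is due to Madsen and Swann~\cite{MS1,MS2}. They call a $\Spin(7)$-manifold $M$ \emph{toric} if it has an effective multi-Hamiltonian action of $T^4$. They prove that the multi-moment map then induces a local homeomorphism $\nu\colon M/T^4\to\bR^4$, which takes the singular orbits locally to a trivalent graph. Complete examples with full holonomy have since been found by Cavalleri~\cite{Ca}, and the graphs are studied further in~\cite{DMS,MS3}. The quotient metric is no longer conformally flat, and we know of no general result on the injectivity or surjectivity of $\nu$, or on the global topology of the orbit space.

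This paper gives such results for complete $M$. Our main result, Theorem~\ref{thm:main}, is that $\nu$ is a homeomorphism onto $\bR^4$ as soon as one tangent cone at infinity of $M$ is a metric cone. The cone may be singular and collapsed, and no rate of convergence is needed. The same conclusion holds if the sectional curvature is at least $-C/r^2$, or if $k$ independent Killing vectors of the action are bounded and the volume grows like $r^{8-k}$. It also holds if all four Killing vectors are bounded. This covers Cavalleri's examples. After taking a product with a circle, it covers all toric $G_2$-manifolds that are asymptotically conical or asymptotically locally conical.

Conformal flatness is replaced by an estimate along geodesics. In~\S\ref{sec:geo} we show that $\nu$ cannot return to its initial value along a geodesic that continues to minimise for sufficiently long. The idea of deriving injectivity from a differential inequality along geodesics comes from Nehari's univalence criterion, as extended by Osgood and Stowe~\cite{OS} and by Chuaqui and Gevirtz~\cite{CG}. In~\S\ref{sec:large} we show that the inner products of the Killing vectors have bounded mean oscillation, which determines the volume growth of $M$. These two ingredients are combined in~\S\ref{sec:global}. In~\S\ref{sec:top} we assume only completeness, and prove that the orbit space has finite fundamental group and the rational homology of $\bR^4$.

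We expect $\nu$ to be a homeomorphism for every complete $M$, but we do not prove this. Tangent cones at infinity need not be metric cones, even for hyperk\"ahler metrics~\cite{Ha}. Proposition~\ref{prop:cone} shows how far from conical a counterexample would have to be.

\section{Complete toric $\Spin(7)$-manifolds}
\label{sec:prelim}

Throughout, $(M,\Phi)$ is a connected toric $\Spin(7)$-manifold whose metric $g$ is complete. Thus $\Phi$ is parallel, $g$ is Ricci-flat, and $T=T^4$ acts effectively preserving $\Phi$. We write $U$ for the Killing vector generated by $u\in\lt$. The multi-moment map is an invariant map $\nu\colon M\to\Lambda^3\lt^*$ with
\[
 d\langle\nu,u_1\wedge u_2\wedge u_3\rangle=\Phi(U_1,U_2,U_3,\,\cdot\,).
\]
We use an integral volume form to identify $\Lambda^3\lt^*$ with $\lt\cong\bR^4$.

Let $X=M/T$, with its quotient distance $d$ and open balls $D(x,r)$. Subsets of $X$ are identified with invariant subsets of $M$, and volumes $|\cdot|$ and averages are taken in $M$. Let $M_0$ be the union of the principal orbits, $X_0=M_0/T$ and $\Gamma=X\setminus X_0$. Constants $c,C>0$ are universal unless we say otherwise.

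We recall the results of \cite[\S\S2--4]{MS2}. The action on $M_0$ is free. The other stabilisers are circles and two-tori, acting on the normal spaces as the maximal tori of $\operatorname{SU}(2)$ and $\operatorname{SU}(3)$. Hence $M\setminus M_0$ is a locally finite union of submanifolds of codimension at least four. The map $\nu\colon X\to\lt$ is a local homeomorphism, so $X$ is an oriented non-compact four-manifold. It sends $\Gamma$ locally to a trivalent graph with straight edges, whose primitive directions sum to zero at each vertex.

On $M_0$ we have the inner product $B(u,u')=g(U,U')$ on $\lt$. Put
\[
 \rho=\sqrt{\det B},\qquad h=\rho^{-2}B,
\]
so $\rho$ is the volume of the orbit. Given an oriented $B$-orthonormal basis $u_0,\dots,u_3$ at a point, the forms $\alpha_i=(-1)^i\Phi(U_0,\dots,\widehat{U_i},\dots,U_3,\,\cdot\,)$ are an orthonormal horizontal coframe, and
\begin{equation}\label{eq:dnu}
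 d\nu=\rho\sum_i\alpha_i\,u_i.
\end{equation}
Thus $d\nu$ maps the horizontal space isometrically to $(\lt,h)$. The form $\Phi$ vanishes on the orbits, and its component with two vertical and two horizontal arguments is
\begin{equation}\label{eq:22}
 -\sum_{i<j}U_i^\flat\wedge U_j^\flat\wedge\alpha_i\wedge\alpha_j.
\end{equation}
Simultaneous diagonalisation shows that $B\le B'$ implies $h\ge h'$.

We also need some comparison geometry. Let $\gamma\colon[0,\ell]\to X$ be a minimal geodesic of unit speed starting in $X_0$, identified with a horizontal lift. An element of $T$ that fixes an interior point fixes all of $\gamma$, since otherwise it would produce a broken minimiser. So $\gamma(t)\in X_0$ for $t<\ell$. Let $S$ be the Hessian, on $\gamma'^\perp$, of the distance from the initial orbit, and let $m=\tr S$. The distance is invariant and $g$ is Ricci-flat, so for $0<t<\ell$
\begin{equation}\label{eq:ric}
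 \nabla_{\gamma'}U=SU,\qquad m'=-|S|^2,\qquad -\frac7{\ell-t}\le m\le\frac7t.
\end{equation}
Also $m=3/t+O(1)$ as $t\to0$, and $m=J'/J$, where $J\sim t^3$ is the volume density in polar coordinates about the orbit.

For $x\in X_0$ and $0<\lambda\le1$, let $c^x_\lambda$ move each point along its minimal geodesic from $x$ to $\lambda$ times its distance from $x$. Off the cut locus this map is injective, with Jacobian at least $\lambda^8$. This gives the doubling property $|D(x,\lambda r)|\ge\lambda^8|D(x,r)|$. As in \cite[Theorem~2.11]{CC}, it also gives the segment inequality
\begin{equation}\label{eq:seg}
 \avg_{y,z\in D(x,r)}\int_{\gamma_{yz}}f\le Cr\avg_{D(x,3r)}f
\end{equation}
for invariant $f\ge0$, where $\gamma_{yz}$ is the minimal geodesic in $X$ from $y$ to $z$.

If $f\ge0$ is invariant and subharmonic, then
\begin{equation}\label{eq:mean}
 f(x)\le C\avg_{D(x,r)}f.
\end{equation}
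For geodesic balls of $M$ this is the mean value inequality of Li and Schoen~\cite{LS}. To pass to $D(x,r)$, take a maximal $2r$-separated subset of the orbit $x$. The $r$-balls about its points are congruent, disjoint and contained in $D(x,r)$, and the $3r$-balls cover $D(x,r)$.

\section{The multi-moment map along geodesics}
\label{sec:geo}

Let $\gamma$ be as above. Choose an oriented $B$-orthonormal basis $u_i(t)$ of $\lt$ along $\gamma$ by solving
\[
 u_i'=-\sum_jA_{ij}u_j,\qquad A_{ij}=g(SU_i,U_j).
\]
This preserves orthonormality because $B'(u_i,u_j)=2A_{ij}$. Put $a=\tr A=\rho'/\rho$. The covariant derivative of the vector $U_i(t)$ along $\gamma$ is the horizontal part of $SU_i$, which we denote by $HU_i$.

Define $v(t),e(t)\in\bR^4$ by
\[
 \nu(\gamma(t))-\nu(\gamma(0))=\rho\sum_iv_iu_i,\qquad e_i=\alpha_i(\gamma').
\]
Then $|e|=1$, and $R=|v|$ is the length of $\nu(\gamma(t))-\nu(\gamma(0))$ for the inner product $h(\gamma(t))$. By~\eqref{eq:dnu},
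\begin{equation}\label{eq:v}
 v'=e+Av-av.
\end{equation}

\begin{lemma}\label{lem:S}
We have $|S|^2\ge|A|^2+|e'|^2+\frac13(m-a)^2$.
\end{lemma}

\begin{proof}
Rotate the basis by a constant matrix so that $e=(1,0,0,0)$ at the time in question. If $Y_i$ is the horizontal frame dual to $\alpha_i$, then $\gamma'=Y_0$ and $e_0'=0$. On differentiating $e_i$, only the component~\eqref{eq:22} of $\Phi$ contributes, and we get
\[
 e_i'=\pm g(HU_j,Y_k)\pm g(HU_k,Y_j),\qquad\{i,j,k\}=\{1,2,3\}.
\]
Hence $|e'|^2\le2|H|^2$. The blocks of $S$ are $A$, $H$, $H^t$ and a symmetric $3\times3$ block of trace $m-a$, so the result follows.
\end{proof}

Where $v\ne0$, put $n=v/R$, $z=\langle n,e\rangle$ and $w=\sqrt{(1+z)/2}$. Thus $w$ is the cosine of half the angle between $v$ and $e$. It tends to $1$ as $t\to0$, and by~\eqref{eq:v} it would tend to $0$ if $v$ returned to zero.

\begin{lemma}\label{lem:barrier}
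If $v\neq0$ and $w\ge1/10$ on $(0,t]$, then $m<(8w^2-w)/R$ at time~$t$.
\end{lemma}

\begin{proof}
Regard $F=8w^2-w$ as a function of $z$ and put $b=F/R$. Write
\[
 \alpha=\langle An,n\rangle,\qquad s=a-\alpha,\qquad q=An-\alpha n.
\]
Equation~\eqref{eq:v} gives
\begin{equation}\label{eq:R}
 R'=z-sR,\qquad z'=\frac{1-z^2}R+\langle q,e-zn\rangle+\langle n-ze,e'\rangle.
\end{equation}
With $k=|F_z|\sqrt{1-z^2}/R$, it follows that
\[
 b'\ge\frac{(1-z^2)F_z-zF}{R^2}-k|q|-k|e'|+bs.
\]
Now $|A|^2\ge\alpha^2+2|q|^2+s^2/3$, and completing squares gives
\begin{gather*}
 2|q|^2-k|q|+|e'|^2-k|e'|\ge-\tfrac38k^2,\\
 bs+\tfrac13(b-s-\alpha)^2+\alpha^2+\tfrac13s^2\ge bs+\tfrac14(b-s)^2+\tfrac13s^2\ge\tfrac17b^2.
\end{gather*}
Substituting $z=2w^2-1$ and $F_z=(16w-1)/(4w)$, we obtain
\begin{align*}
 R^2\bigl(b'+|A|^2+|e'|^2+\tfrac13(b-a)^2\bigr)
 &\ge\tfrac17F^2-zF+(1-z^2)\bigl(F_z-\tfrac38F_z^2\bigr)\\
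 &=(1-w)\Bigl((1+w)\bigl(w-\tfrac3{32}\bigr)-\tfrac87w^2\bigl(w-\tfrac18\bigr)\Bigr).
\end{align*}
The last expression is non-negative for $3/32\le w\le1$, since $\frac87w^2\le1+w$ there. By~\eqref{eq:ric} and Lemma~\ref{lem:S},
\[
 (m-b)'\le-\tfrac13(m+b-2a)(m-b).
\]
As $t\to0$ we have $tm\to3$ and $tb\to7$. So $m-b$ starts negative, and hence stays negative.
\end{proof}

The bound in the lemma is negative at $w=1/10$, whereas $m$ is almost non-negative on a long minimiser. This is the source of the next estimate. We fix $L=1500$.

\begin{proposition}\label{prop:geo}
Let $\gamma\colon[0,\ell]\to X$ be a minimal geodesic starting in $X_0$. Then
\[
 |\nu(\gamma(t))-\nu(\gamma(0))|_{h(\gamma(t))}\ge ct\qquad\text{for }0<t\le\ell/L.
\]
In particular, $\nu$ is injective on every ray that starts in $X_0$.
\end{proposition}

\begin{proof}
Rescale the metric so that $t=1$ and $\ell\ge L$.

Suppose first that $w$ takes the value $1/10$ in $(0,1]$, for the first time at $t_1$. Lemma~\ref{lem:barrier} and~\eqref{eq:ric} give
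\[
 -\frac7{\ell-1}\le m(t_1)<-\frac1{50R(t_1)},
\]
so $R(t_1)>(\ell-1)/350>4$. Moreover $\int_{t_1}^1|S|^2=m(t_1)-m(1)\le7/(\ell-1)$, whence $\int_{t_1}^1\sqrt3\,|A|\le1/2$. By~\eqref{eq:R} we have $R'\ge-1-\sqrt3\,|A|R$. Therefore $R(1)\ge\exp(-\frac12)R(t_1)-1>1$.

Otherwise $v\ne0$ and $w>1/10$ on $(0,1]$. From~\eqref{eq:ric} we get $\int_{1/2}^1|S|^2\le15$, so $\int_{1-\tau}^1(|A|+|e'|)\le C\sqrt\tau$ for $\tau\le1/2$. If $R(1)\le\tau^{3/2}$, then integrating~\eqref{eq:v} backwards gives
\[
 v(1-\tau)=-\tau e(1-\tau)+O(\tau^{3/2}).
\]
For a small universal $\tau$ this contradicts $w(1-\tau)>1/10$. Hence $R(1)>\tau^{3/2}$.
\end{proof}

\section{Behaviour at large scales}
\label{sec:large}

Proposition~\ref{prop:geo} measures lengths with $h(\gamma(t))$, which blows up near the singular orbits. We therefore want to compare $B$ with a constant on most of each ball. Give the space of inner products on $\lt$ its invariant metric $\tr(B^{-1}dB\,B^{-1}dB)$, with distance function $\dist$. The norm $|dB|$ is taken in this metric.

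Let $P=|U_1\wedge\dots\wedge U_k|$ for some $u_1,\dots,u_k\in\lt$. Consider a point with $P\ne0$. A constant change of basis makes the $U_i$ orthonormal there, and only multiplies $P$ by a constant. Put $K_i=\nabla U_i$. As the fields commute, $K_iU_j=K_jU_i$, and this vector is orthogonal to the orbit. The Gram matrix $G$ of the $U_i$ satisfies $\nabla G_{ij}=-2K_iU_j$. As $g$ is Ricci-flat, it also satisfies $\Delta G_{ij}=2\langle K_i,K_j\rangle$. Hence
\begin{equation}\label{eq:logP}
 \Delta\log P=\sum_i|K_i|^2-2\sum_{i,j}|K_iU_j|^2=\sum_i|\Pi K_i\Pi|^2,
\end{equation}
where $\Pi$ is the projection onto the orthogonal complement of $U_1,\dots,U_k$. In particular, $P$ and $\log^+P$ are subharmonic on $M$.

\begin{lemma}\label{lem:hardy}
For compactly supported Lipschitz functions $\phi$ on $M$,
\[
 \int\phi^2|dB|^2\le C\int|\nabla\phi|^2.
\]
\end{lemma}

\begin{proof}
Fix a basis $u_0,\dots,u_3$. Put $P_k=|U_0\wedge\dots\wedge U_k|$, with associated projection $\Pi_k$, and let $\psi=\sum_k\log P_k$. A constant triangular change of basis alters $\psi$ by a constant, so we may take the $U_i$ orthonormal at a given point of $M_0$. By~\eqref{eq:logP}, $|\Pi_iK_i\Pi_i|^2\le\Delta\psi$. For $j<i$ we also have $|K_iU_j|=|K_jU_i|\le|\Pi_jK_j\Pi_j|$. So the restriction of the two-form $K_i$ to $U_i^\perp$ has squared norm at most $C\Delta\psi$.

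Now $K_i\in\spin(7)$, because $U_i$ preserves $\Phi$, and $\spin(7)$ has no element of rank two. Thus the restriction to $U_i^\perp$ controls all of $K_i$. It follows that
\[
 |\nabla\psi|^2+|dB|^2\le C\Delta\psi.
\]
For $\phi$ supported in $M_0$, integration by parts gives
\[
 \int\phi^2\Delta\psi\le C\Bigl(\int\phi^2\Delta\psi\Bigr)^{1/2}\Bigl(\int|\nabla\phi|^2\Bigr)^{1/2},
\]
which proves the inequality. It extends to all $\phi$, since $M\setminus M_0$ has codimension at least four and hence zero capacity.
\end{proof}

\begin{lemma}\label{lem:avg}
For each $x\in X$ and $r>0$ there is an inner product $B_{x,r}$, equal to the value of $B$ at some point of $D(x,r)\cap X_0$, such that
\begin{enumerate}
\item $\avg_{D(x,r)}\dist(B,B_{x,r})\le C$;
\item $\dist(B_{x,r},B_{x',r'})\le C_\mu$ if $d(x,x')\le\mu r$ and $r/\mu\le r'\le\mu r$, where $C_\mu$ depends only on $\mu$;
\item $B\le CB_{x,r}$ on $D(x,r)$.
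\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:hardy} and doubling give $\avg_{D(x,3r)}|dB|\le C/r$. By~\eqref{eq:seg}, the average of $\dist(B(y),B(z))$ over $y,z\in D(x,r)$ is bounded, and a suitable choice of $z$ gives~(i). For (ii), compare both balls with a third one that contains them and has comparable volume. For (iii), suppose $B_{x,r}(u,u)=1$. The subharmonic function $\log^+|U|$ is at most $\dist(B,B_{x,r})$, so~\eqref{eq:mean}, (i) and (ii) bound it on $D(x,r)$.
\end{proof}

Put $\rho_{x,r}=\sqrt{\det B_{x,r}}$, and write $|\cdot|_{x,r}$ for the norm on $\lt$ defined by $\rho_{x,r}^{-2}B_{x,r}$. Part (iii) gives $|\cdot|_{x,r}\le C|\cdot|_h$ on $D(x,r)\cap X_0$. Hence
\begin{equation}\label{eq:lip}
 |\nu(y)-\nu(x)|_{x,r}\le C\,d(x,y)\qquad\text{for }y\in D(x,r).
\end{equation}
For $p\in X_0$ and $r\le s$, part (iii) also gives
\begin{equation}\label{eq:mono}
 B(p)\le CB_{p,r},\qquad B_{p,r}\le CB_{p,s},\qquad|\cdot|_{p,r}\le C|\cdot|_{h(p)}.
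\end{equation}

\subsection{Volume growth}

Let $P$ be the length of the wedge product of $k$ independent Killing vectors of the action, and put $f=\log P$ along a minimal geodesic starting in $X_0$. Then $f'$ is the trace of $S$ on the span of these vectors, so $|S|^2\ge(m-f')^2/(7-k)$. Following Wei and Wylie~\cite{WW}, we rewrite the Riccati equation as
\begin{equation}\label{eq:WW}
 (t^2m)'\le2tf'+2t(m-f')-\frac{t^2(m-f')^2}{7-k}\le2tf'+7-k.
\end{equation}

\begin{proposition}\label{prop:vol}
For all $x\in X$ and $r>0$,
\[
 c\,r^4\rho_{x,r}\le|D(x,r)|\le C\,r^4\rho_{x,r}.
\]
In particular, the volume of $M$ grows at least like $r^4$.
\end{proposition}

\begin{proof}
Let $B_{x,r}=B(x')$ with $x'\in D(x,r)$, and put $\sigma=\rho/\rho_{x,r}$. Then $\sigma\le C$ on $D(x,3r)$. Apply~\eqref{eq:WW} along geodesics from $x'$, with $k=4$ and $f=\log\sigma$. Integrating twice gives $\log(J/t^3)\le\frac2t\int_0^tf$, which is at most $C$ for $t\le2r$. This proves the upper bound.

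For the lower bound, give $\lt$ the norm $|\cdot|_{x,r}$. On $D(x,2r)\cap X_0$, the map $\nu$ has Jacobian $\sigma^3$, and $\|d\nu^{-1}\|\le C/\sigma$. Let $\chi\ge0$ be a smooth function with compact support in this set, equal to $1$ on a subset $\Omega$, and put
\[
 N(y)=\sum_{\nu(z)=y}\chi(z).
\]
The function $N^{4/3}$ is at least the number of preimages in $\Omega$. Use the Sobolev inequality $\|N\|_{4/3}\le C\|\nabla N\|_1$ on $\bR^4$, the area formula and $\vol_M=\rho\vol_X$. They give
\[
 \Bigl(\rho_{x,r}^{-1}\int_\Omega\sigma^2\vol_M\Bigr)^{3/4}\le C\rho_{x,r}^{-1}\int|\nabla\chi|\,\sigma\vol_M.
\]
As $M\setminus M_0$ has codimension at least four, we may choose $\chi$ so that $\int|\nabla\chi|\le C|D(x,r)|/r$ and $\Omega$ fills three quarters of $D(x,r)$. By Lemma~\ref{lem:avg}(i), $\sigma\ge c$ on half of $D(x,r)$. So $V=|D(x,r)|/\rho_{x,r}$ satisfies $V^{3/4}\le CV/r$, which is the lower bound. The last assertion follows from~\eqref{eq:mono}.
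\end{proof}

\section{Global behaviour of the multi-moment map}
\label{sec:global}

For $x\in X_0$, let $E(x,r)$ be the union of the minimal geodesics from $x$ that have length at least $2Lr$. We first extend Proposition~\ref{prop:geo} to points, possibly singular, near which such geodesics are plentiful.

\begin{lemma}\label{lem:key}
For each $\eta>0$ there are $\delta\in(0,1/10)$ and $\varepsilon>0$ with the following property. If $x\in X_0$, $d(x,y)=r$ and
\begin{equation}\label{eq:plenty}
 |E(x,r)\cap D(y,\delta r)|\ge\eta\,|D(y,\delta r)|,
\end{equation}
then $|\nu(y)-\nu(x)|_{x,r}\ge\varepsilon r$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:avg}(i), there is a point $y'\in E(x,r)\cap D(y,\delta r)\cap X_0$ with $\dist(B(y'),B_{y,\delta r})\le C/\eta$. Proposition~\ref{prop:geo}, equation~\eqref{eq:lip} and Lemma~\ref{lem:avg}(ii) give
\begin{align*}
 cr\le|\nu(y')-\nu(x)|_{h(y')}&\le C_\eta|\nu(y')-\nu(x)|_{y,\delta r}\\
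 &\le C_\eta\bigl(C\delta r+C_\delta|\nu(y)-\nu(x)|_{x,r}\bigr).
\end{align*}
The constant $C_\eta$ does not depend on $\delta$, so we may choose $\delta$ with $C_\eta C\delta\le c/2$.
\end{proof}

Fix $p\in X_0$, and let $W_s$ be the component containing $p$ of the preimage of the open ball of radius $s$ about $\nu(p)$. If $W_s$ is bounded, then $\nu$ is a proper local homeomorphism from $W_s$ to that ball. It is therefore a covering, and so a homeomorphism. The sets $W_s$ exhaust $X$. Consequently, \emph{if $\nu$ is not a homeomorphism onto $\bR^4$, there is an unbounded connected open set $W\ni p$ on which $\nu$ is bounded.} We now give two ways of excluding such a set.

\subsection{Conical points}

Call a point of a metric space \emph{conical} if at least one tangent cone there is a metric cone with its vertex at the base point. Tangent cones of $X$ at infinity exist by the doubling property.

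\begin{proposition}\label{prop:cone}
Suppose $\nu$ is not a homeomorphism onto $\bR^4$. Then every tangent cone at infinity $(Z,o)$ of $X$ contains a compact connected set $K\ni o$, of diameter at least one, no point of which is conical in $Z$.
\end{proposition}

\begin{proof}
Let $(X,p,d/R_i)\to(Z,o)$. Choose paths in $W$ from $p$ to distance $R_i$, stopped when they first reach that distance. Let $K$ be a subsequential Hausdorff limit of these paths.

Suppose that $q\in K$ and that $(Z,q,d/s_j)$ converges to a metric cone $C(Y)$. Choose $i(j)$ growing sufficiently fast and put $r_j=s_jR_{i(j)}$. There are then points $x_j\in W\cap X_0$, with $d(p,x_j)\le2R_{i(j)}$, such that $(X,x_j,d/r_j)\to C(Y)$ with $x_j$ tending to the vertex. By Lemma~\ref{lem:avg}(ii) and~\eqref{eq:mono}, the norm $|\cdot|_{x_j,r_j}$ is at most a multiple of $|\cdot|_{h(p)}$, and the multiple depends only on $s_j$. We may take $i(j)$ so large that this multiple is $o(r_j)$. As $W$ is connected and unbounded, it contains points $y_j$ with $d(x_j,y_j)=r_j$, and then
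\begin{equation}\label{eq:small}
 |\nu(y_j)-\nu(x_j)|_{x_j,r_j}=o(r_j).
\end{equation}

Let $\eta=(6L)^{-8}$ and take $\delta$ from Lemma~\ref{lem:key}. Passing to a subsequence, we have $y_j\to y=(1,\xi)\in C(Y)$. Choose $z_j\in X_0$ converging to $z=(6L-1,\xi)$. In the cone, a minimal geodesic from $z$ to a point within $\delta$ of $y$ lies in a flat sector bounded by the ray through $y$ \cite[I.5.10]{BH}. Its midpoint is therefore within $\delta/2$ of $(3L,\xi)$. Geodesics from the vertex are radial, so contracting by the factor $1/(3L)$ takes this midpoint to within $\delta/(6L)$ of $y$.

Limits of minimal geodesics are minimal geodesics. So for large $j$ the map
\[
 c^{x_j}_{1/(3L)}\circ c^{z_j}_{1/2}
\]
sends almost all of $D(y_j,\delta r_j)$ into $E(x_j,r_j)\cap D(y_j,\delta r_j)$. It is injective with Jacobian at least $\eta$, so~\eqref{eq:plenty} holds. Lemma~\ref{lem:key} now contradicts~\eqref{eq:small}.
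\end{proof}

\subsection{Bounded Killing vectors}

We can also obtain~\eqref{eq:plenty} directly from volume comparison.

\begin{proposition}\label{prop:bounded}
Suppose that a $k$-dimensional subspace of $\lt$ generates Killing vectors of bounded length, and that
\begin{equation}\label{eq:growth}
 \limsup_{r\to\infty}\frac{\log|D(p,r)|}{\log r}\ge8-k.
\end{equation}
Then $\nu\colon X\to\bR^4$ is a homeomorphism.
\end{proposition}

\begin{proof}
Let $P$ be the length of the wedge product of a basis for these fields, scaled so that $\sup P=1$. If $k=0$, put $P=1$. When the Ricci curvature is non-negative, the averages of a bounded subharmonic function over large balls tend to its supremum~\cite{Li}. Thus $\avg_{D(p,R)}(1-P)\to0$ as $R\to\infty$. As $1-P$ is non-negative and superharmonic, we have $\int\phi^2|\nabla\log(1-P+\tau)|^2\le4\int|\nabla\phi|^2$ for all $\tau>0$. The Cauchy--Schwarz inequality then gives $R\avg_{D(p,R)}|\nabla P|\to0$.

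Fix $\mu=4L$ and $0<\tau<1/\mu$, and write $c_\lambda=c^p_\lambda$. The average over $z\in D(p,R)$ of
\[
 1-P(z)+R\int_\tau^1|\nabla P|(c_\lambda z)\,d\lambda
\]
tends to zero, since the Jacobian of $c_\lambda$ is at least $\tau^8$. So, outside a set of volume $o(|D(p,R)|)$, the point $z$ has $|\log P|\le\tau$ on the segment from $c_\tau z$ to $z$.

For such a point, at distance $t_0$ from $p$, integrate~\eqref{eq:WW} from $\tau t_0$, using $m\le7/t$ there. This gives
\[
 m(t)\le\frac{7-k}t+\frac{C\tau t_0}{t^2}\qquad\text{for }\tau t_0\le t\le t_0.
\]
Hence the Jacobian of $c_{1/\mu}$ at $z$ is at least $\mu^{k-8}\exp(-C\tau\mu)$. As $\tau$ is arbitrary,
\[
 |c_{1/\mu}D(p,R)|\ge(1-o(1))\,\mu^{k-8}\,|D(p,R)|.
\]

By~\eqref{eq:growth}, there are $r_i\to\infty$ with $|D(p,2\mu r_i)|\ge(1-o(1))\mu^{8-k}|D(p,2r_i)|$. So $c_{1/\mu}D(p,2\mu r_i)$ fills all but a proportion $o(1)$ of $D(p,2r_i)$. Those of its points at distance at least $r_i/2$ from $p$ lie in $E(p,r_i)$. Take $\eta=1/2$ and the corresponding $\delta$. By doubling, \eqref{eq:plenty} holds with $x=p$ for all large $i$ and all $y$ at distance $r_i$ from $p$. Lemma~\ref{lem:key} and~\eqref{eq:mono} give $|\nu(y)-\nu(p)|_{h(p)}\ge c\varepsilon r_i$ for these $y$. So no set $W$ as above exists.
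\end{proof}

We can now collect the results of this section.

\begin{theorem}\label{thm:main}
Let $(M,\Phi)$ be a complete connected toric $\Spin(7)$-manifold, and let $r$ denote the distance from a point. Suppose that one of the following holds:
\begin{enumerate}
\item some tangent cone at infinity of $M$ is a metric cone, with its vertex at the base point;
\item the sectional curvature is at least $-C/r^2$ outside a compact set, for some constant $C$;
\item for some $k\in\{0,\dots,4\}$, the action has $k$ independent Killing vectors of bounded length and the volume growth satisfies~\eqref{eq:growth};
\item all Killing vectors of the action have bounded length.
\end{enumerate}
Then the multi-moment map induces a homeomorphism $M/T^4\to\bR^4$. The singular orbits form a closed embedded trivalent graph $\Gamma\subset\bR^4$, and the matrix $V=B^{-1}$ of the ansatz in~\cite{MS2} is a single-valued function on all of $\bR^4\setminus\Gamma$.
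\end{theorem}

\begin{proof}
In case (i), let the tangent cone be $C(Y)$. Along a subsequence, the torus actions converge to the action of a closed group $G$ of isometries, and the orbit spaces converge to $C(Y)/G$ \cite[\S3]{FY}. The orbit of the base point is compact, so $G$ fixes the vertex. Hence $C(Y)/G=C(Y/G)$. The base point of this space is conical, and Proposition~\ref{prop:cone} applies.

In case (ii), local lower curvature bounds pass to $X$ and to its limits. So each tangent cone at infinity $Z$ of $X$ is, away from $o$, locally a finite-dimensional Alexandrov space. All points of such a space are conical~\cite{BGP}, and Proposition~\ref{prop:cone} applies again.

Case (iii) is Proposition~\ref{prop:bounded}. Case (iv) follows from it with $k=4$, by Proposition~\ref{prop:vol}.
\end{proof}

The examples of~\cite{Ca} are asymptotic to $T^2$-bundles over cones, and so satisfy~(i). If $N$ is a complete toric $G_2$-manifold, then $S^1\times N$ is a toric $\Spin(7)$-manifold with the same orbit space and, up to a linear map, the same multi-moment map \cite[\S2]{MS3}. The theorem therefore also holds for toric $G_2$-manifolds, with $7-k$ in place of $8-k$ in~\eqref{eq:growth}.

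\section{Topology of the orbit space}
\label{sec:top}

In this section we make no assumption at infinity. We give $X$ the smooth structure induced by $\nu$. Since $\Gamma$ has codimension three, removing it from an open subset of $X$ does not change $H^0$ or $H^1$, and restriction is injective on $H^2$.

The fundamental group is controlled by a volume argument in the style of Anderson~\cite{An}. Let $\widetilde X$ be the universal cover of $X$. It is the orbit space of the covering $M\times_X\widetilde X$ of $M$, which is again complete and toric. A ball $D(\tilde x,2r)$ projects onto $D(x,2r)$, so Lemma~\ref{lem:avg} gives $\rho_{\tilde x,2r}\le C\rho_{x,r}$. By Proposition~\ref{prop:vol},
\[
 |D(\tilde x,2r)|\le C|D(x,r)|.
\]
If $N$ lifts of $x$ lie within distance $r$ of $\tilde x$, then $D(\tilde x,2r)$ covers $D(x,r)$ at least $N$ times. Thus $N\le C$ for every $r$, and $\pi_1(X)$ is finite.

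If $X$ had two ends, the splitting theorem~\cite{ChG} would make $M$ the product of $\bR$ with a compact manifold, contrary to Proposition~\ref{prop:vol}. So $X$ has one end, and $H_3(X;\bQ)\cong H^1_c(X;\bQ)=0$.

In degree two we use the following standard facts \cite[\S\S10.5--10.6]{Jo}. The Hodge Laplacian of $M$ preserves the splitting $\Lambda^2=\Lambda^2_7\oplus\Lambda^2_{21}$, and it equals $\nabla^*\nabla$ on $\Lambda^1$ and on $\Lambda^2_7$. For $\omega\in\Lambda^2_{21}$, the form $\omega\wedge\omega\wedge\Phi$ is a fixed non-zero multiple of $|\omega|^2\vol$. From now on, constants may depend on all the fixed data.

\begin{lemma}\label{lem:exact}
Let $\kappa$ be a closed two-form with compact support in $X_0$. Then $\kappa=d\beta$ for a one-form $\beta$ on $X_0$, which is bounded and satisfies $|\beta|\le Cr^{-2}\rho_{p,r}^{-1}$ at large distances $r$ from $p$.
\end{lemma}

\begin{proof}
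The Green's function of $M$ is at most $C\int_r^\infty t\,|D(p,t)|^{-1}dt$ at large distance $r$ \cite{LY}. By Proposition~\ref{prop:vol} and~\eqref{eq:mono}, this is at most $Cr^{-2}\rho_{p,r}^{-1}$.

Pull $\kappa$ back to $M$, and solve $\nabla^*\nabla\beta=d^*\kappa$ with zero boundary values on an exhaustion by invariant domains. As $M$ has a Green's function, the solutions converge in the norm $\|\nabla\beta\|_{L^2}$ to an invariant solution $\beta$ on $M$. Kato's inequality and the maximum principle bound $|\beta|$ by the Green potential of $|d^*\kappa|$, which gives the stated estimate.

The function $d^*\beta$ is harmonic and in $L^2$, so it vanishes. Hence $\omega=\kappa-d\beta$ is closed, coclosed and in $L^2$. Its component in $\Lambda^2_7$ is then parallel, and so zero, as the volume is infinite. Thus $\omega\in\Lambda^2_{21}$. Since $d\beta$ is an $L^2$-limit of differentials of compactly supported forms,
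\[
 \int\omega\wedge\omega\wedge\Phi=\int\kappa\wedge\kappa\wedge\Phi.
\]
The integrand on the right is zero, because $\kappa\wedge\kappa$ is a horizontal four-form and $\Phi$ vanishes on the orbits. So $\omega=0$ and $\kappa=d\beta$.

It remains to see that $\beta$ descends to $X_0$. For $u\in\lt$ we have $d(\beta(U))=-\kappa(U,\,\cdot\,)=0$, so $\beta(U)$ is constant. By~\eqref{eq:mono}, all eigenvalues of $B_{p,r}$ relative to $B(p)$ are bounded below. Lemma~\ref{lem:avg}(iii) then gives $|U|\le C\rho_{p,r}$ on $D(p,r)$. Hence $|\beta(U)|\le Cr^{-2}$, and $\beta(U)=0$.
\end{proof}

\begin{theorem}\label{thm:top}
The orbit space of a complete connected toric $\Spin(7)$-manifold has finite fundamental group and the rational homology of $\bR^4$.
\end{theorem}

\begin{proof}
Only $H_2$ remains. By general position, each integral class is represented by a closed oriented surface $\Sigma\subset X_0$. Let $\kappa$ be a Poincar\'e dual form supported in a thin tubular neighbourhood of $\Sigma$, and take $\beta$ from Lemma~\ref{lem:exact}.

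Put $N=|\pi_1(X)|$. For any loop in $X_0\setminus\supp\kappa$, its $N$-fold multiple bounds a chain in $X_0$. The integral of $N\beta$ over the loop is the intersection number of this chain with $\Sigma$, and so is an integer. Hence $\varphi=\exp(2\pi iN\int\beta)$ is a well-defined circle-valued function on $X_0\setminus\supp\kappa$.

We claim that $\varphi$ has a limit at infinity. Let $f$ be the sum of $|\beta|$ and the characteristic function of the unit neighbourhood of $\supp\kappa$. For large $r$, Proposition~\ref{prop:vol} gives
\[
 \int_{D(p,r)}f\le Cr^2,\qquad|D(p,r)|\ge cr^4.
\]
Take $y,z\in X_0$ whose distances from $p$ lie in $[r,2r]$. By~\eqref{eq:seg} and doubling, there are $y'\in D(y,r/2)$ and $z'\in D(z,r/2)$, both in $X_0$, joined by a minimal geodesic along which $\int f\le C/r$. For large $r$ this geodesic misses $\supp\kappa$. Also $|\beta|\le Cr^{-2}$ on the two balls. It follows that $|\varphi(y)-\varphi(z)|\le C/r$. Summing over dyadic annuli proves the claim.

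Outside a compact set, $\varphi$ therefore has a logarithm, so $\beta$ is exact there. Subtracting the differential of a cut-off primitive, we get $\kappa=d\beta'$ with $\beta'=0$ on $X_0\setminus K$, for some compact $K\subset X$. Thus the class of $\kappa$ vanishes in $H^2(X_0,X_0\setminus K;\bR)$. By the remark on codimension at the start of this section and the five lemma, $H^2(X,X\setminus K;\bR)$ injects into this group. So the Poincar\'e dual of $\Sigma$ is zero in $H^2_c(X;\bR)$, as required.
\end{proof}

As an application, the graph determines the first Betti number of $M$, and also the second when the first vanishes.

\begin{corollary}
Let $M$ be a complete connected toric $\Spin(7)$-manifold, and let $\mathfrak s\subset\lt$ be spanned by the Lie algebras of the stabilisers. Then $b_1(M)=4-\dim\mathfrak s$. If $\mathfrak s=\lt$ and $\Gamma$ has finitely many edges, then
\[
 b_2(M)=\#\{\text{edges}\}-\#\{\text{vertices}\}-4,
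\]
where unbounded edges are included in the count.
\end{corollary}

\begin{proof}
By codimension, $M$ and $M_0$ have the same cohomology in degrees at most two. Theorem~\ref{thm:top} and duality give $H^1(X_0;\bR)=0$. They also identify $H^2(X_0;\bR)$ with the first locally finite homology group of $\Gamma$, via periods on the spheres that link the edges.

On such a sphere, the Chern class of $M_0\to X_0$ evaluates to a generator of the stabiliser of the edge. So the map $\lt^*\to H^2(X_0;\bR)$ has kernel the annihilator of $\mathfrak s$. The Leray spectral sequence identifies this kernel with $H^1(M_0;\bR)$. When the kernel is zero, it identifies the cokernel with $H^2(M_0;\bR)$.

No component of $\Gamma$ is compact, because the edges are straight and balanced, so that a generic component of $\nu$ has no local maximum on $\Gamma$. The dimension of $H^2(X_0;\bR)$ is therefore the number of edges minus the number of vertices.
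\end{proof}

\end{document}
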